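\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\bH}{\mathbb H}
\newcommand{\mminus}{\backslash\backslash}
\newcommand{\id}{\mathrm{id}}
\newcommand{\mc}{\mathcal}

\begin{document}

\title{A short proof of the classification of pseudo-Anosov surfaces in 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{pseudo-Anosov surface, partially pseudo-Anosov homeomorphism, essential annulus, $I$-bundle}

\begin{abstract}
Manning and Neofytidis classified the incompressible surfaces in closed orientable irreducible $3$--manifolds on which an ambient homeomorphism can act as a pseudo-Anosov map. They also showed that such a homeomorphism is isotopic, relative to the surface, to a partially pseudo-Anosov one. We give a shorter and more elementary proof of both statements. A pigeonhole argument replaces the characteristic submanifold and Johannson's finiteness theorem, and a single involution replaces the division into cases.
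\end{abstract}

\maketitle

\section{Introduction}

A torus in a $3$--manifold is \emph{Anosov} if some diffeomorphism of the manifold preserves it and acts on it as an Anosov map. Rodriguez Hertz, Rodriguez Hertz and Ures~\cite{RHRHU} proved that a closed orientable irreducible $3$--manifold containing such a torus is a torus bundle, with monodromy Anosov or $\pm\id$.

Manning and Neofytidis~\cite{MN} found the analogue in higher genus. Let $\Sigma$ be a closed connected two-sided surface of genus at least two, embedded in a $3$--manifold $M$. They call $\Sigma$ a \emph{pseudo-Anosov surface} if it is incompressible and some homeomorphism $f$ of $M$ restricts to a pseudo-Anosov map $\Sigma\to\Sigma$. Such an $f$ is said to \emph{realize} $\Sigma$. The purpose of this paper is to give a simpler proof of their main result, whose remaining terms are explained in Section~\ref{sec:background}.

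\begin{theorem}[{\cite[Theorem 1.1]{MN}}]\label{thm:main}
Let $M$ be a closed orientable irreducible $3$--manifold, and let $\Sigma\subset M$ be a closed connected two-sided surface of genus at least two. Then $\Sigma$ is a pseudo-Anosov surface if and only if
\begin{enumerate}
\item\label{itm:bundle} $\Sigma$ is the fiber of a fibration of $M$ over the circle with pseudo-Anosov monodromy; or
\item\label{itm:seifert} $\Sigma$ is horizontal in a Seifert fibration of $M$ over a large orbifold.
\end{enumerate}
Every homeomorphism realizing $\Sigma$ is isotopic rel $\Sigma$ to a partially pseudo-Anosov one.
\end{theorem}

The proof in~\cite{MN} has two stages. The first shows that the manifold $N=M\mminus\Sigma$, obtained by cutting along $\Sigma$, is an $I$--bundle. It rests on the characteristic submanifold theorem~\cite{JS,Jo} and on Johannson's theorem that simple Haken manifolds have finite mapping class groups~\cite{Jo}. The second analyzes four cases, according to whether $\Sigma$ separates and whether $f$ exchanges its sides.

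We keep the two stages and simplify each. In the first, we intersect an essential surface in $N$ with its image under a high power of $f$, and find an essential annulus. We then do the same with the annulus, and find the $I$--bundle. Neither of the two theorems just quoted is needed, nor is the annulus theorem. In the second, we work with the involution $\tau$ of the disconnected surface $\partial N$ that exchanges the ends of the fibers. One conjugation makes $\tau$ affine for the flat structure of $f|_\Sigma$, and the theorem can then be read off from its stretch factor. This treats the four cases at once. It uses Teichm\"uller's theorem, but dispenses with the Nielsen--Thurston classification and with Waldhausen's theorem on homotopy equivalences. Beyond the loop theorem, the only substantial three-dimensional input is Waldhausen's theorem that homotopy implies isotopy, and it enters only for the last sentence of Theorem~\ref{thm:main}.

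The individual techniques are old. Building an annulus from arcs that are parallel in two surfaces goes back to Gordon and Litherland~\cite{GL}, and thickening crossing annuli to an $I$--bundle is a basic move of characteristic submanifold theory. The closest precedent for our first stage is work of Li~\cite[Section 3]{Li}. For manifolds other than $I$--bundles, he bounds the distance in the curve complex between boundaries of essential surfaces of bounded complexity, and Proposition~\ref{prop:Ibundle} could also be deduced from that bound. Lemma~\ref{lem:diagonal} is due to McCarthy~\cite{McC}; see also~\cite[Section 3]{GPC}. The homotopies in Lemma~\ref{lem:boundary} and the lifting argument in Section~\ref{sec:converse} are adapted from~\cite{MN}.

\subsection*{Outline of the paper}
Section~\ref{sec:background} contains the definitions and the facts we need about surfaces and $I$--bundles. In Section~\ref{sec:necessary} we prove that a pseudo-Anosov surface satisfies \eqref{itm:bundle} or \eqref{itm:seifert}, and we construct the isotopy. The converse is proved in Section~\ref{sec:converse}.

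\section{Background}\label{sec:background}

Embedded surfaces are assumed tame. Before using general position or a piecewise linear theorem, we tacitly isotope the homeomorphism concerned to a piecewise linear one, rel boundary if it is the identity there~\cite{Ham}. We also use freely that homotopic homeomorphisms of a closed surface are isotopic.

\begin{definition}
A homeomorphism $\psi$ of $\Sigma$ is \emph{pseudo-Anosov} if it preserves each of two transverse measured foliations and scales their measures by $\lambda$ and $\lambda^{-1}$, where $\lambda>1$. The same definition applies to automorphisms of a $2$--orbifold, with one-pronged singularities allowed at cone points. An orbifold is \emph{large} if it has such an automorphism.
\end{definition}

\begin{definition}
A diffeomorphism $h$ of a Riemannian manifold is \emph{partially hyperbolic} if the tangent bundle has an invariant splitting $E^s\oplus E^c\oplus E^u$ such that, for some $n>0$ and all unit vectors $v^s,v^c,v^u$ in the respective summands,
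\[
2\|Dh^n v^s\|\le\min\{1,\|Dh^n v^c\|\}\quad\text{and}\quad \|Dh^n v^u\|\ge 2\max\{1,\|Dh^n v^c\|\}.
\]
A homeomorphism of $M$ is \emph{partially pseudo-Anosov} if it is partially hyperbolic outside an invariant embedded $1$--manifold $C$. We will give the smooth structure and the metric on $M\setminus C$ explicitly.
\end{definition}

\subsection{Maps of surfaces}
Fix a pseudo-Anosov map $\psi$ of a closed orientable surface $\Sigma$ of genus at least two. We quote three standard results.
\begin{itemize}
\item[(A)] If $c$ is an essential simple closed curve, then the intersection number $i(c,\psi^n c)$ tends to infinity, and $c$ and $\psi^n c$ fill $\Sigma$ for all large $n$. Both assertions hold because the distance from $c$ to $\psi^nc$ in the curve graph tends to infinity \cite[Lemma 2.1 and Proposition 4.6]{MM}.
\item[(B)] The foliations of $\psi$ are uniquely ergodic, and homotopic pseudo-Anosov maps are conjugate by a homeomorphism isotopic to the identity \cite[Theorems 12.1 and 12.5]{FLP}.
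\item[(C)] (Teichm\"uller's theorem.) Each homotopy class of orientation-preserving homeomorphisms between closed Riemann surfaces of genus at least two contains exactly one map of least quasiconformal dilatation \cite[Chapter 11]{FM}.
\end{itemize}

Outside the finite singular set $Z\ne\emptyset$, the transverse measures of $\psi$ define flat coordinates $(x,y)$, unique up to signs and translations. Call a homeomorphism of $\Sigma$ \emph{diagonal}, with \emph{stretch} $\mu>0$, if it preserves $Z$ and has the local form
\[
(x,y)\longmapsto(\pm\mu x+x_0,\ \pm\mu^{-1}y+y_0).
\]
We name the coordinates so that $\psi$ has stretch $\lambda$. Stretch is multiplicative, and a diagonal map with $\mu\ne1$ is pseudo-Anosov. The diagonal maps with $\mu=1$ are isometries of the flat metric. They form a finite group, since each is determined by its effect on the orientation and on one prong at a point of $Z$.

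\begin{lemma}\label{lem:diagonal}
A homeomorphism $g$ of $\Sigma$ that commutes with $\psi^2$ up to homotopy is homotopic to a diagonal map. Homotopic diagonal maps are equal.
\end{lemma}
\begin{proof}
By (B), applied to $\psi^2$ and $g\psi^2g^{-1}$, we can isotope $g$ to commute with $\psi^2$ exactly. Then $g$ preserves each foliation, since the leaves are the stable and unstable sets of $\psi^2$. By unique ergodicity $g$ multiplies each measure by a constant. The constants are reciprocal because the total area is finite, so $g$ is diagonal.

A diagonal map homotopic to the identity has stretch $1$ by (A). It is therefore conformal, and so is the identity by (C).
\end{proof}

\begin{lemma}\label{lem:involutions}
Let $P$ be a finite disjoint union of closed orientable surfaces of genus at least two. If $\tau$ and $\sigma$ are homotopic involutions of $P$, then $\sigma=k\tau k^{-1}$ for some homeomorphism $k$ isotopic to the identity.
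\end{lemma}
\begin{proof}
Pull back conformal structures $X$ and $Y$ from the quotients $P/\tau$ and $P/\sigma$. They are preserved, up to orientation, by $\tau$ and $\sigma$ respectively. Let $k\colon(P,X)\to(P,Y)$ be the map that is homotopic to the identity and has least dilatation on each component. The map $\sigma k\tau$ has the same two properties, so $\sigma k\tau=k$ by (C).
\end{proof}

\subsection{The end involution of an $I$--bundle}
Let $N$ be an orientable $3$--manifold, possibly disconnected, which is an $I$--bundle over a closed surface. Suppose that the components of $P=\partial N$ have genus at least two. Exchanging the ends of each fiber defines a free involution $\tau$ of $P$, the \emph{end involution}. Parametrizing the fibers gives
\begin{equation}\label{eq:model}
N=\bigl(P\times[0,1]\bigr)/\langle r\rangle,\qquad r(p,t)=(\tau p,1-t),
\end{equation}
with $P$ identified with $P\times\{0\}$. This description covers product and twisted bundles alike. A homeomorphism $\Psi$ of $P$ that commutes with $\tau$ extends to the homeomorphism $\Psi\times\id$ of $N$.

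We use the following form of Waldhausen's theorem \cite[Theorem 7.1]{W}: if a homeomorphism of a compact orientable irreducible $3$--manifold with nonempty incompressible boundary is homotopic to the identity rel boundary, then it is isotopic to the identity rel boundary.

\begin{lemma}\label{lem:boundary}
Let $g$ be a homeomorphism of $N$.
\begin{enumerate}
\item\label{itm:commute} The restriction $g|_P$ commutes with $\tau$ up to homotopy.
\item\label{itm:isotopy} If $g|_P$ is the identity, then $g$ is isotopic to the identity rel $P$.
\end{enumerate}
\end{lemma}
\begin{proof}
By homotopy lifting for the double cover $P\times[0,1]\to N$, the map $g$ has a lift $\tilde g$ with $\tilde g(p,0)=(gp,0)$. Lifting $g^{-1}$ shows that $\tilde g$ is a homeomorphism, so it commutes with $r$. Hence $\tilde g(p,1)=(\tau g\tau p,1)$. The first coordinate $g_t(p)$ of $\tilde g(p,t)$ is thus a homotopy from $g|_P$ to $\tau g\tau$, which proves \eqref{itm:commute}.

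If $g|_P$ is the identity, then each loop $t\mapsto g_t(p)$ is central in $\pi_1(P,p)$, and so is null-homotopic. A $\tau$--invariant hyperbolic metric on $P$ identifies the universal cover of each component of $N$ with $\bH^2\times[0,1]$, on which the deck group acts isometrically. Since the loops are null-homotopic, the lift of $g$ that fixes one boundary plane pointwise also fixes the other. This lift therefore commutes with the deck group. Its straight-line homotopy to the identity descends to a homotopy rel $P$, and Waldhausen's theorem gives \eqref{itm:isotopy}.
\end{proof}

\section{Recovering the manifold and the map from the surface}\label{sec:necessary}

This section proves the following part of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:necessary}
Let $f$ realize a pseudo-Anosov surface $\Sigma$ in a closed orientable irreducible $3$--manifold $M$. Then \eqref{itm:bundle} or \eqref{itm:seifert} of Theorem~\ref{thm:main} holds, and $f$ is isotopic rel $\Sigma$ to a partially pseudo-Anosov homeomorphism.
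\end{theorem}

\subsection{Finding the $I$--bundle}
We will apply the next proposition to the components of $M\mminus\Sigma$.

\begin{proposition}\label{prop:Ibundle}
Let $V$ be a compact connected orientable irreducible $3$--manifold whose boundary is nonempty and incompressible, with all components of genus at least two. If a homeomorphism $g$ of $V$ restricts to a pseudo-Anosov map of each boundary component, then $V$ is an $I$--bundle over a closed surface.
\end{proposition}

Let $S\subset V$ be a connected orientable properly embedded surface with nonempty boundary, other than a disk. An arc in $S$ is \emph{essential} if it does not cut off a disk. We call $S$ \emph{essential} if it is $\pi_1$--injective and none of its essential arcs is homotopic in $V$, rel endpoints, into $\partial V$. The following two lemmas are standard.

\begin{lemma}\label{lem:exists}
The manifold $V$ contains an essential surface.
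\end{lemma}
\begin{proof}
Since $\partial V$ has positive genus, the map $H_2(V,\partial V)\to H_1(\partial V)$ is nonzero. So there are connected oriented surfaces $S$ with $[\partial S]\ne0$ in $H_1(\partial V)$, and none of them is a disk. Choose one with $\chi(S)$ largest. It is incompressible and boundary-incompressible, since a compression of either kind would leave a component of the same sort with larger Euler characteristic.

By the usual innermost circle and outermost arc argument, the double $DS$ is incompressible in the double $DV$. It is then $\pi_1$--injective by the loop theorem \cite[Chapter 6]{He}, and hence so is its retract $S$. An essential arc of $S$ doubles to an essential curve of $DS$, which would be null-homotopic in $DV$ if the arc were homotopic into $\partial V$.
\end{proof}

\begin{lemma}\label{lem:position}
Let $S$ and $S'$ be essential surfaces in $V$. After an isotopy of $S'$ they are transverse, their boundaries are in minimal position, and
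\begin{enumerate}
\item\label{itm:bigon} subarcs of $\partial S$ and $\partial S'$ joining the same two distinct points are never homotopic in $V$ rel endpoints;
\item\label{itm:circles} no circle of $S\cap S'$ bounds a disk in either surface;
\item\label{itm:arcs} every arc of $S\cap S'$ is essential in both surfaces.
\end{enumerate}
\end{lemma}
\begin{proof}
Put the boundaries in minimal position. Their lifts to the universal cover of a component of $\partial V$ then meet at most once in pairs \cite[Section 1.2]{FM}. As $\partial V$ is $\pi_1$--injective, \eqref{itm:bigon} follows. A circle of intersection that bounds a disk in one surface also bounds a disk in the other. Irreducibility lets us remove such circles, innermost first, without moving the boundary. This gives \eqref{itm:circles}. Finally, an arc of intersection that is inessential in one surface is homotopic into $\partial V$, so it is inessential in both. It is then homotopic to subarcs of both $\partial S$ and $\partial S'$, contrary to \eqref{itm:bigon}.
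\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Ibundle}]
\emph{Step 1: $V$ contains an essential annulus.}
Let $S$ be an essential surface, and let $S'$ be $g^n(S)$, positioned as in Lemma~\ref{lem:position}. By (A), the number of arcs of $S\cap S'$ tends to infinity with $n$. On the other hand, disjoint essential arcs in $S$, or in $S'\cong S$, fall into at most $K$ parallelism classes, where $K$ depends only on $S$. As soon as there are more than $K^2$ arcs, two of them are parallel in both surfaces. That is, there are arcs $a,b$ that cobound a rectangle $R\subset S$ and a rectangle $R'\subset S'$.

Choose these with $R$ minimal under inclusion. Any other component of $S\cap S'$ meeting $R\cap R'$ would lie in both rectangles. By Lemma~\ref{lem:position} it would be an arc parallel to $a$ in both, contradicting minimality. Thus $R\cap R'=a\cup b$, and $B=R\cup R'$ is a properly embedded annulus or M\"obius band.

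Each component of $\partial B$ is essential in $\partial V$. For an annulus this is Lemma~\ref{lem:position}\eqref{itm:bigon}. For a M\"obius band it holds because an orientable irreducible manifold with boundary contains no projective plane. Let $A$ be $B$ in the first case, and the frontier of a regular neighborhood of $B$ in the second. Then $A$ is an annulus, and it is $\pi_1$--injective because $\partial V$ is. Its essential arcs are properly homotopic to $a$, which cannot be homotoped into $\partial V$. So $A$ is essential.

\smallskip
\emph{Step 2: two annuli span $V$.}
Let $A'$ be $g^m(A)$, positioned with respect to $A$ as in Lemma~\ref{lem:position}. By (A), we can take $m$ so large that $\partial A\cup\partial A'$ cuts every component of $\partial V$ that it meets into disks. The intersection $A\cap A'$ then contains arcs, and each of them spans both annuli. It contains no circle, since trivial circles have been removed and a core circle would cross a spanning arc.

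Fiber $A$ and $A'$ by intervals so that the arcs of $A\cap A'$ are fibers. A regular neighborhood $W$ of $A\cup A'$ is then an $I$--bundle, and the associated $\partial I$--bundle $W\cap\partial V$ is a regular neighborhood of $\partial A\cup\partial A'$. The frontier of $W$ consists of vertical annuli. If $F$ is one of them, its boundary circles bound disks $\Delta_0,\Delta_1\subset\partial V$ complementary to $W$. By irreducibility, the sphere $F\cup\Delta_0\cup\Delta_1$ bounds a ball in $V$. This ball cannot contain the essential annulus $A$, so it lies on the side of $F$ away from $W$. Identify it with $D^2\times I$ so as to extend the fibration of $F$. Doing this for every $F$ extends the fibration of $W$ over all of $V$.
\end{proof}

\subsection{Straightening the end involution}
For the remainder of the section we fix the following notation.

\begin{assumption}\label{ass}
The manifold $M$, the surface $\Sigma$ and the map $f$ are as in Theorem~\ref{thm:necessary}, and $\psi=f|_\Sigma$. We write $N=M\mminus\Sigma$ and $P=\partial N=\Sigma_+\sqcup\Sigma_-$, where $\Sigma_\pm$ are copies of $\Sigma$. The homeomorphism of $N$ induced by $f$ is $\hat f$, and $\Psi=\hat f|_P$.
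\end{assumption}

A homeomorphism $u$ of $P$ either preserves or exchanges the two copies. In both cases its restrictions to $\Sigma_\pm$ can be regarded as homeomorphisms $u_\pm$ of $\Sigma$. For example, $\Psi_\pm=\psi$. We call $u$ \emph{diagonal} if $u_+$ and $u_-$ are. Its stretch is then a locally constant function on $P$.

\begin{proposition}\label{prop:straight}
Under Assumption~\ref{ass}, the manifold $N$ has an $I$--bundle structure whose end involution is diagonal and commutes with $\Psi$.
\end{proposition}
\begin{proof}
Since $\Sigma$ is incompressible, each component of $N$ is irreducible with incompressible boundary. The map $\hat f^2$ preserves $\Sigma_+$ and $\Sigma_-$ and acts on each as $\psi^2$. So $N$ is an $I$--bundle by Proposition~\ref{prop:Ibundle}. Let $\tau$ be its end involution.

By Lemma~\ref{lem:boundary}\eqref{itm:commute}, $\tau$ commutes with $\Psi$ up to homotopy. Hence $\tau_\pm$ commute with $\psi^2$ up to homotopy, and Lemma~\ref{lem:diagonal} provides a diagonal map $\sigma$ homotopic to $\tau$. The same lemma turns the homotopies $\sigma^2\simeq\id$ and $\sigma\Psi\simeq\Psi\sigma$ into equalities. By Lemma~\ref{lem:involutions}, $\sigma=k\tau k^{-1}$ with $k$ isotopic to the identity. Use a collar of $P$ to extend $k$ to a homeomorphism of $N$. The image of the fibration under this homeomorphism has end involution $\sigma$.
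\end{proof}

\subsection{Proof of Theorem~\ref{thm:necessary}}
Give $N$ the structure of Proposition~\ref{prop:straight}, with coordinates~\eqref{eq:model}. Let $\mu$ be the stretch of the end involution $\tau$, and let $\mu_\pm$ be its value on $\Sigma_\pm$. The relations $\tau^2=\id$ and $\tau\Psi=\Psi\tau$ give
\begin{equation}\label{eq:stretch}
\mu(\tau p)=\mu(p)^{-1},\qquad \mu(\Psi p)=\mu(p).
\end{equation}
If $\tau$ preserves the components of $P$, the first equation forces $\mu\equiv1$. Whether it does or not, $\mu_-=\mu_+^{-1}$.

\subsubsection{The manifold}
Suppose that $\mu_+\ne1$. Then $\tau$ exchanges $\Sigma_+$ and $\Sigma_-$, so $N\cong\Sigma\times[0,1]$ and $M$ is the mapping torus of $\tau_+$. This map is diagonal with stretch different from $1$, and so is pseudo-Anosov. This is alternative~\eqref{itm:bundle}.

Suppose that $\mu_+=1$. Then $\tau_+$ and $\tau_-$ generate a finite group $G$ of diagonal isometries of $\Sigma$. The fibers of $N$ join up to form a foliation of $M$ transverse to $\Sigma$, and the leaf through $p\in\Sigma$ meets $\Sigma$ in the orbit $Gp$. Every leaf is therefore a circle. Its holonomy is given by an element of $G$ fixing $p$, which is a rotation because $M$ is orientable. So the foliation is a Seifert fibration, $\Sigma$ is horizontal, and the base orbifold is $\Sigma/G$. The group $G$ preserves both measured foliations and commutes with $\psi^2$. Hence $\psi^2$ descends to a pseudo-Anosov automorphism of $\Sigma/G$. This is alternative~\eqref{itm:seifert}.

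\subsubsection{The map}
The homeomorphisms $\hat f$ and $\Psi\times\id$ of $N$ agree on $P$, so they are isotopic rel $P$ by Lemma~\ref{lem:boundary}\eqref{itm:isotopy}. Regluing, we find that $f$ is isotopic rel $\Sigma$ to the homeomorphism $h$ of $M$ induced by $\Psi\times\id$.

Let $C\subset M$ be the union of the fibers of $N$ that end at singular points. Since $\tau_\pm$ and $\psi$ preserve $Z$, this is an $h$--invariant finite union of disjoint circles. Away from $C$, use the coordinates $(x,y,t)$ and the metric
\[
\mu(p)^{2t}\,dx^2+\mu(p)^{-2t}\,dy^2+dt^2 .
\]
By~\eqref{eq:stretch} we have $\mu(\tau p)^{2(1-t)}\mu(p)^2=\mu(p)^{2t}$, so $r$ is an isometry and the metric descends to $N$. Near $\Sigma$, put $s=\pm t$ on the side of $\Sigma_\pm$. As $\mu_-=\mu_+^{-1}$, the metric is $\mu_+^{2s}dx^2+\mu_+^{-2s}dy^2+ds^2$ on both sides. We thus obtain a smooth structure and a Riemannian metric on $M\setminus C$, for which $h$ is a diffeomorphism.

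The three coordinate line fields are globally defined and $h$--invariant. By the second equation of~\eqref{eq:stretch}, $Dh$ multiplies lengths in the $y$, $t$ and $x$ directions by exactly $\lambda^{-1}$, $1$ and $\lambda$. Taking these line fields as $E^s$, $E^c$ and $E^u$, and any $n$ with $\lambda^n\ge2$, we conclude that $h$ is partially pseudo-Anosov.\qed

\section{Realizing fibers and horizontal surfaces}\label{sec:converse}

It remains to prove the converse direction of Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:converse}
If $\Sigma$ satisfies \eqref{itm:bundle} or \eqref{itm:seifert} of Theorem~\ref{thm:main}, then it is a pseudo-Anosov surface.
\end{proposition}
\begin{proof}
In both cases $N=M\mminus\Sigma$ is an $I$--bundle, its fibers being segments of the suspension flow or of the Seifert fibers. In particular $\Sigma$ is incompressible. Let $\tau$ be the end involution. It suffices to find a pseudo-Anosov map $\psi$ of $\Sigma$ that commutes with $\tau_+$ and $\tau_-$. Indeed, the map $\Psi$ that acts as $\psi$ on each of $\Sigma_\pm$ then commutes with $\tau$, and $\Psi\times\id$ induces a homeomorphism of $M$ extending $\psi$.

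In case~\eqref{itm:bundle}, the maps $\tau_\pm$ are the monodromy and its inverse, and we take $\psi=\tau_+$.

In case~\eqref{itm:seifert}, the projection of $\Sigma$ to the base $\mc O$ is a finite orbifold covering. The maps $\tau_\pm$ move points along Seifert fibers, so they are deck transformations. Let $\eta$ be a pseudo-Anosov automorphism of $\mc O$. The orbifold fundamental group of $\mc O$ has only finitely many subgroups of each finite index, so a positive power of $\eta$ lifts to $\Sigma$. The lift is pseudo-Anosov and normalizes the finite deck group. A further power centralizes that group, and we take it as $\psi$.
\end{proof}

Theorem~\ref{thm:necessary} and Proposition~\ref{prop:converse} together prove Theorem~\ref{thm:main}.

\end{document}
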